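\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem*{nota}{Notations and conventions}
\newtheorem*{AI}{AI disclosure}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\usepackage[colorlinks,linktocpage]{hyperref}

\begin{document}
\title[Grassmannians and a conjecture of Adams]{Grassmannians and Fan's counterexamples to a conjecture of Adams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R40, 55N91}
\keywords{classifying spaces, projective unitary groups, elementary abelian $p$-subgroups, equivariant localization}

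\begin{abstract}
Adams conjectured that, at an odd prime $p$, elementary abelian $p$-subgroups detect the mod $p$ cohomology of $BG$ for every compact connected Lie group $G$. Fan proved that this fails for $PU(p^2)$. We give a short proof of Fan's theorem, in which the undetected class is obtained by integrating a power of one Chern class over a Grassmannian. We also deduce that the conjecture fails for $PU(n)$ whenever $p^2$ divides $n$, as Fan predicted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be a compact connected Lie group and $p$ a prime. The elements of $H^*(BG;\Ff_p)$ are the mod $p$ characteristic classes of principal $G$-bundles, and the usual way to tell them apart is to restrict them to subgroups whose cohomology is known. A subgroup $H$ \emph{detects} a class if the restriction of that class to $BH$ is nonzero.

Borel \cite{Borel} showed that a maximal torus detects every nonzero class when the integral cohomology of $G$ has no $p$-torsion. A torus cannot detect classes of odd degree, so in general one turns to elementary abelian $p$-subgroups. The maximal ones fall into finitely many conjugacy classes. Let $\EE_p(G)$ contain one subgroup from each class, and form the product of the restriction maps
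\begin{equation}\label{eq:Phi}
\Phi:H^*(BG;\Ff_p)\to\prod_{E\in\EE_p(G)}H^*(BE;\Ff_p).
\end{equation}
Quillen \cite{Quillen} proved that every element of $\ker\Phi$ is nilpotent. Adams expected more.

\begin{conj}[Adams, see \cite{VV}]\label{conj:Adams}
If $p$ is odd, then $\ker\Phi=0$ for every compact connected Lie group $G$.
\end{conj}

The conjecture holds for the projective unitary group $PU(3)$ by work of Kono and Yagita \cite{KY}, and for $PU(p)$ by work of Vavpeti\v c and Viruel \cite{VV}. The known cases among the exceptional groups are listed in \cite{Fan}. Fan discovered that the conjecture is false for $PU(p^2)$, and our purpose is to give a short proof of this result.

\begin{thm}[{Fan \cite[Theorem 1.2]{Fan}}]\label{thm:main}
Let $p$ be an odd prime, and let $\chi$ generate $H^3(BPU(p^2);\Ff_p)\cong\Ff_p$. There is a class $\alpha\in H^{2p^2(p-1)}(BPU(p^2);\Ff_p)$, which is the reduction of an integral class, with $\chi\alpha\neq0$ and $\Phi(\chi\alpha)=0$.
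\end{thm}

In \cite{Fan}, the class $\alpha$ is obtained by lifting a symmetric polynomial to $BPU(p^2)$ and correcting the lift twice. That argument uses the Serre spectral sequence of $BPU(p^2)\to K(\Zz,3)$, a lifting theorem of Crowley and Gu, the cohomology of $BPU(p)$, the classification of the nontoral elementary abelian subgroups with their Weyl groups, and the invariant theory of $Sp_4(\Ff_p)$. We need none of these. Our class is
\[
\alpha=\int_{M}c_{p^2-p}(\End S)^{2p},
\]
where $M$ is the Grassmannian of $p$-planes in $\Cc^{p^2}$ and $S$ is its tautological bundle. The integrand is constant on the fixed set of any nontoral elementary abelian $p$-subgroup, so $\alpha$ vanishes on all such subgroups at once. A second fixed point calculation gives the restriction of $\alpha$ to a subgroup $(\Zz/p^2)^2$, and $\chi\alpha\neq0$ then follows from a homotopy and an elementary fact about symmetric polynomials of degree $p-1$.

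Several ideas come from \cite{Fan}, although no result of that paper is used. They are to seek a class that is nonzero on a cyclic subgroup of order $p^2$ (Proposition 5.1 there), to detect the integral class $\chi\alpha$ on $(\Zz/p^2)^2$ (Section 11), and to refute an equation $\chi\alpha=p\lambda$ by restricting $\lambda$ (Proposition 10.4). Our Lemma \ref{lem:shear} is a simple form of a calculation in Section 9 of that paper. The class $c_{p^2-p}(\End S)$ is a version of the discriminant class used by Vistoli \cite{Vistoli} for $BPU(p)$; see also \cite{Gu} for Chern classes of conjugation representations.

A formal argument with Lannes' $T$-functor then settles \cite[Conjecture 1.3]{Fan}.

\begin{cor}\label{cor:general}
If $p$ is odd and $p^2\mid n$, then $\ker\Phi\neq0$ for $G=PU(n)$.
\end{cor}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} recalls the class $\chi$ and the localization theorem. In Section \ref{sec:alpha} we define $\alpha$ and prove that $\Phi(\chi\alpha)=0$. Section \ref{sec:Gamma} computes $\alpha$ on $(\Zz/p^2)^2$, and Section \ref{sec:mu} gives a constraint on all classes of the same degree as $\chi\alpha$. These two results are combined in Section \ref{sec:proof} to prove Theorem \ref{thm:main}. Section \ref{sec:general} contains the proof of Corollary \ref{cor:general}.

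\begin{nota}
From now on $p$ is an odd prime, $\omega=e^{2\pi i/p}$ and $d=p^2(p-1)$. Cohomology is integral unless coefficients are shown, and a class and its reductions have the same name. We write $x|_H$ for the restriction of $x$ to $BH$, and $\phi^*$ for the map on the cohomology of classifying spaces induced by a homomorphism $\phi$. The diagonal torus of $U(p)$ is $T^p$, with $H^*(BT^p)=\Zz[v_0,\dots,v_{p-1}]$. Each $v_i$ has cohomological degree $2$ and polynomial degree $1$.
\end{nota}

\begin{AI}
The proofs and the text of this paper were produced by an AI system.
\end{AI}

\section{The class $\chi$ and the localization theorem}\label{sec:prelim}

\subsection{The class $\chi$}
The group $H^3(BPU(n))\cong\Zz/n$ is generated by the obstruction $\chi$ to lifting a $PU(n)$-bundle to $U(n)$. For $n=p^2$ its reduction mod $p$ is nonzero, so it suffices to prove Theorem \ref{thm:main} for this generator.

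Let $A\subset PU(n)$ be a finite abelian subgroup with preimage $\w A\subset U(n)$. Under the standard isomorphisms
\begin{equation}\label{eq:commutator}
H^3(BA)\cong H^2(A;S^1)\cong\Hom(\Lambda^2A,S^1),
\end{equation}
the class $\chi|_A$ corresponds, up to sign, to the central extension $\w A$ and to its commutator pairing. In particular $\chi|_A=0$ if $\w A$ is abelian.

\subsection{Localization}
Suppose that a compact Lie group $A$ acts holomorphically on a compact complex manifold $M$ of dimension $m>0$, and let $R$ be a commutative ring. Integration along the fibre of the Borel construction $\pi:EA\times_AM\to BA$ is a map
\[
\pi_*:H_A^k(M;R)\to H^{k-2m}(BA;R).
\]
It is $H^*(BA;R)$-linear, and it commutes with restriction to subgroups and with change of coefficients. For degree reasons $\pi_*(1)=0$.

Now let $A$ be finite abelian and let $E\subset A$ be a subgroup. Let $\Sigma\subset H^*(BA;R)$ be the multiplicative set generated by the first Chern classes of those characters of $A$ which are nontrivial on $E$. We use the following case of the localization theorem \cite[Chapter III]{Hsiang}, and recall its proof.

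\begin{thm}\label{thm:localization}
The restriction map $\Sigma^{-1}H_A^*(M;R)\to\Sigma^{-1}H_A^*(M^E;R)$ is an isomorphism.
\end{thm}
\begin{proof}
The space $M$ is built from $M^E$ by attaching finitely many cells $A/H\times D^k$ with $E\not\subset H$. For each such $H$, some character of $A$ is trivial on $H$ and nontrivial on $E$. Its Chern class annihilates $H_A^*(A/H;R)=H^*(BH;R)$. Induction on the cells gives $\Sigma^{-1}H_A^*(M,M^E;R)=0$.
\end{proof}

The usual integration formula (compare \cite{AB}) takes the following form.

\begin{cor}\label{cor:integration}
Assume that $M^E$ is finite, and let $x\in H_A^*(M;R)$. Let $z$ run through representatives of the $A$-orbits in $M^E$, with stabilizers $A_z$. Suppose that $x_z\in H^*(BA;R)$ and $e_z\in\Sigma$ restrict on $BA_z$ to the value of $x$ at $z$ and to the Euler class of $T_zM$, respectively. Then
\[
\pi_*(x)=\sum_z|Az|\,\frac{x_z}{e_z}\quad\text{in }\Sigma^{-1}H^*(BA;R).
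\]
\end{cor}
\begin{proof}
Let $u_z\in H_A^{2m}(M;R)$ be the equivariant Poincar\'e dual of the orbit $Az$. It restricts to the Euler class on $Az$ and to zero on the other orbits in $M^E$. Hence $x=\sum_z(x_z/e_z)u_z$ by Theorem \ref{thm:localization}. The class $\pi_*(u_z)$ has degree zero, so it can be computed on a single fibre, where it equals $|Az|$.
\end{proof}

\section{A class $\alpha\in H^*(BPU(p^2))$}\label{sec:alpha}

Let $M$ be the Grassmannian of $p$-planes in $\Cc^{p^2}$. Its complex dimension is $p(p^2-p)=d$. The tautological bundle $S$ is $U(p^2)$-equivariant, and scalars act trivially on $\End S$, so $\End S$ is $PU(p^2)$-equivariant. Put
\[
\delta=c_{p^2-p}(\End S)\in H_{PU(p^2)}^{2(p^2-p)}(M),\qquad \alpha=\pi_*(\delta^{2p}).
\]
Since $\delta^{2p}$ has degree $4d$, we have $\alpha\in H^{2d}(BPU(p^2))$.

\begin{prop}\label{prop:vanishing}
For every elementary abelian $p$-subgroup $E\subset PU(p^2)$, one of $\chi|_E$ and $\alpha|_E$ is zero in $H^*(BE;\Ff_p)$. Hence $\Phi(\chi\alpha)=0$.
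\end{prop}
\begin{proof}
If $\w E$ is abelian, then $\chi|_E=0$. Otherwise two elements of $\w E$ have as commutator a primitive $p$th root of unity. Taking determinants shows that every $\w E$-invariant subspace of $\Cc^{p^2}$ has dimension divisible by $p$. So every plane $z\in M^E$ is an irreducible representation of $\w E$.

Choose coset representatives $g_1,\dots,g_r$ for the centre of $\w E$. The centre acts on $z\in M^E$ by scalars, so the operators $g_i|_z$ span $\End z$ by Burnside's theorem. Under conjugation by $E$ they are eigenvectors for the distinct characters $\theta_i=[-,g_i]$, so they form a basis. The sections $z\mapsto g_i|_z$ therefore give an isomorphism of $E$-equivariant bundles
\[
(\End S)|_{M^E}\cong M^E\times(\theta_1\oplus\dots\oplus\theta_r).
\]
Thus there is a class $c\in H^*(BE;\Ff_p)$ such that $\delta^{2p}-\pi^*c$ restricts to zero on $M^E$. (If $M^E$ is empty, take $c=0$.)

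By Theorem \ref{thm:localization} with $A=E$ and $R=\Ff_p$, this difference is annihilated by an element of $\Sigma$. So is its image
\[
\pi_*(\delta^{2p}-\pi^*c)=\alpha|_E-c\,\pi_*(1)=\alpha|_E.
\]
The elements of $\Sigma$ are nonzero elements of the polynomial part of $H^*(BE;\Ff_p)$, and hence are not zero divisors. So $\alpha|_E=0$.
\end{proof}

\section{An abelian subgroup detecting $\alpha$}\label{sec:Gamma}

For $q=p$ or $p^2$, let $\tilde\sigma_q,\tilde\tau_q\in U(q)$ act on the standard basis $(\epsilon_j)_{j\in\Zz/q}$ by
\[
\tilde\sigma_q\epsilon_j=\epsilon_{j+1},\qquad\tilde\tau_q\epsilon_j=e^{2\pi ij/q}\epsilon_j.
\]
Then $\tilde\tau_q\tilde\sigma_q=e^{2\pi i/q}\tilde\sigma_q\tilde\tau_q$. Their images $\sigma_q,\tau_q$ generate a subgroup $\Gamma(q)\cong(\Zz/q)^2$ of $PU(q)$, and
\[
H^*(B\Gamma(q);\Zz/q)=\Zz/q[\xi,\eta]\otimes\Lambda[a,b].
\]
Here $a,b\in\Hom(\Gamma(q),\Zz/q)$ are dual to $\sigma_q,\tau_q$, and $\xi,\eta$ are the first Chern classes of the characters $e^{2\pi ia/q}$, $e^{2\pi ib/q}$. We omit the subscript when $q=p^2$.

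Let $V=\Ff_p\xi\oplus\Ff_p\eta\subset\Ff_p[\xi,\eta]$. Multiplying first over the cosets of $\Ff_p\xi$ gives Dickson's identity \cite{Dickson}
\begin{equation}\label{eq:Dickson}
N(X):=\prod_{u\in V}(X-u)=X^{p^2}-hX^p+DX,
\end{equation}
where
\begin{equation}\label{eq:h}
h=\xi^{p^2-p}+(\eta^p-\xi^{p-1}\eta)^{p-1},\qquad D=\prod_{0\neq u\in V}u.
\end{equation}
Below, $ph^p$ means $p$ times any lift of $h^p$ to $\Zz/p^2[\xi,\eta]$.

\begin{prop}\label{prop:Gamma}
In $H^*(B\Gamma(p^2);\Zz/p^2)$ we have
\[
\chi|_{\Gamma(p^2)}=k(\xi b-\eta a)\ \text{ with }p\nmid k,\qquad\alpha|_{\Gamma(p^2)}=ph^p.
\]
\end{prop}

The proof needs one power sum. For a line $\ell\subset V$, let $y_\ell$ be the product of its nonzero elements.

\begin{lem}\label{lem:sum}
$\sum_\ell y_\ell^{2p+1}=hD$, where $\ell$ runs through the lines in $V$.
\end{lem}
\begin{proof}
We have $y_\ell=-u^{p-1}$ for each of the $p-1$ nonzero $u\in\ell$. So the sum equals $\sum_{u\in V}u^{(p-1)(2p+1)}$. This is the coefficient of $X^{-(2p^2-p)}$ in the expansion in powers of $X^{-1}$ of
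\[
\sum_{u\in V}\frac1{X-u}=\frac{N'(X)}{N(X)}=\frac{DX^{-p^2}}{1-hX^{-(p^2-p)}+DX^{-(p^2-1)}},
\]
and that coefficient is $hD$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Gamma}]
By \eqref{eq:commutator}, the group $H^3(B\Gamma(p^2))$ is cyclic of order $p^2$ and is generated by the restriction of $\chi$. The integral Bockstein of $ab$ is another generator, since its reduction $\pm(\xi b-\eta a)$ has order $p^2$. This proves the first formula.

For the second, we apply Corollary \ref{cor:integration} with $R=\Zz/p^2$, $A=\Gamma(p^2)$ and
\[
E=\langle\sigma^p,\tau^p\rangle\cong(\Zz/p)^2.
\]
Restriction to $E$ maps $\Ff_p[\xi,\eta]$ isomorphically onto the polynomial part of $H^*(BE;\Ff_p)$, and identifies $V$ with the character group of $E$. The set $\Sigma$ is generated by the linear forms in $\xi,\eta$ that are nonzero mod $p$, so it contains no zero divisors.

The matrices $\tilde\sigma^p$ and $\tilde\tau^p$ commute and have order $p$. For $u=i\xi+j\eta\in V$, let $L_u\subset\Cc^{p^2}$ be the subspace on which they act by $\omega^i$ and $\omega^j$, respectively. The commutation relation gives
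\begin{equation}\label{eq:lines}
\tilde\sigma L_u=L_{u+\eta},\qquad\tilde\tau L_u=L_{u-\xi}.
\end{equation}
So the $p^2$ spaces $L_u$ have the same dimension, and they are lines. Consequently $M^E$ consists of the planes $L_I=\bigoplus_{u\in I}L_u$ with $I\subset V$ and $|I|=p$. The group $A$ permutes these planes through the translations of $V$. The cosets of a line $\ell\subset V$ form one orbit of size $p$, and all other orbits have size $p^2$.

At $L_I$, the fibre of $\End S$ and the tangent space $\Hom(L_I,\Cc^{p^2}/L_I)$ are sums of characters of the stabilizer. Extend these characters to $A$. We obtain polynomials $\delta_I\in\Zz/p^2[\xi,\eta]$ and $e_I\in\Sigma$ that restrict to $\delta$ and to the Euler class at $L_I$. Their reductions mod $p$ are determined by the weights of $E$:
\[
\delta_I\equiv\prod_{u,w\in I,\ u\neq w}(w-u),\qquad e_I\equiv\prod_{u\in I,\ w\notin I}(w-u).
\]
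For a line $\ell$ this gives $\delta_\ell\equiv y_\ell^p$ and $e_\ell\equiv(D/y_\ell)^p$. The orbits of size $p^2$ contribute zero, so Corollary \ref{cor:integration} and Lemma \ref{lem:sum} yield
\[
\alpha|_A=p\sum_\ell\frac{\delta_\ell^{2p}}{e_\ell}=p\Bigl(\sum_\ell\frac{y_\ell^{2p+1}}{D}\Bigr)^p=ph^p.
\]
Here we used that $px$ depends only on $x$ mod $p$. As $\Sigma$ contains no zero divisors, the equality $\alpha|_A=ph^p$ holds before localization.
\end{proof}

\section{On the restriction to $\Gamma(p)\times T^p$}\label{sec:mu}

Write $\Cc^{p^2}=\Cc^p\otimes\Cc^p$ and consider the homomorphism
\[
\mu:\Gamma(p)\times T^p\to PU(p^2),\qquad\mu(g,t)=g\otimes t.
\]
Set $P=H^*(B\Gamma(p);\Ff_p)$, so that $\mu^*$ takes values in $P[v_0,\dots,v_{p-1}]$.

\begin{prop}\label{prop:mu}
Let $\lambda\in H^{2d+3}(BPU(p^2);\Ff_p)$. The K\"unneth component of $\mu^*\lambda$ in $P^3\otimes H^{2d}(BT^p;\Ff_p)$ restricts to zero on $\Gamma(p)\times\langle\tilde\tau_p\rangle$.
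\end{prop}

We first prove two lemmas.

\begin{lem}\label{lem:shear}
The image of $\mu^*$ lies in $P[N(v_0),\dots,N(v_{p-1})]$.
\end{lem}
\begin{proof}
Lift $g\in\Gamma(p)$ to $\tilde g\in U(p)$. Then $\mu(g,t)$ is represented by the block diagonal matrix with blocks $t_0\tilde g,\dots,t_{p-1}\tilde g$. Conjugating the $i$th block by a lift of $g'\in\Gamma(p)$ multiplies $t_i$ by the scalar $[g',g]$, and every character of $\Gamma(p)$ has the form $[g',-]$. Inner automorphisms of $PU(p^2)$ act trivially on cohomology. Hence, for each $i$ and each $u\in V$, the image of $\mu^*$ is fixed by the substitution $v_i\mapsto v_i+u$.

Let $F(X)$ be a polynomial over a domain containing $\Ff_p[\xi,\eta]$, and suppose that $F(X+u)=F(X)$ for all $u\in V$. Then $F(X)-F(0)$ is divisible by $N(X)$, and the quotient is again invariant. By induction on the degree, $F$ is a polynomial in $N(X)$. Now apply this to the coefficients of $1,a,b,ab$, one variable $v_i$ at a time.
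\end{proof}

\begin{lem}\label{lem:symmetric}
Let $F\in\Ff_p[v_0,\dots,v_{p-1}]$ be symmetric and homogeneous of degree $p-1$, and suppose that $F(v_0+X,\dots,v_{p-1}+X)=F(v_0,\dots,v_{p-1})$. Then $F(0,1,\dots,p-1)=0$.
\end{lem}
\begin{proof}
Write $F=cs_{p-1}+F'(s_1,\dots,s_{p-2})$, where $c\in\Ff_p$ and the $s_j$ are the elementary symmetric polynomials. By hypothesis $F$ takes the same value on the roots in $\overline{\Ff}_p$ of the two polynomials
\[
X^p+X^2\quad\text{and}\quad(X+1)^p+(X+1)^2=X^p+X^2+2X+2.
\]
The corresponding values of $s_1,\dots,s_{p-2}$ agree, and those of $s_{p-1}$ differ by $2$. Since $p$ is odd, $c=0$. Finally, $s_1,\dots,s_{p-2}$ vanish on the roots $0,1,\dots,p-1$ of $X^p-X$, and $F'$ has no constant term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mu}]
By \eqref{eq:Dickson} we have $N(v_i)\equiv v_i^{p^2}$ modulo the ideal generated by $P^{>3}$. So, by Lemma \ref{lem:shear}, the component in question has the form
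\[
\sum_j\rho_j\otimes F_j(v_0^{p^2},\dots,v_{p-1}^{p^2})=\sum_j\rho_j\otimes F_j^{p^2},
\]
where the $\rho_j$ form a basis of $P^3$ and the $F_j$ are homogeneous of polynomial degree $d/p^2=p-1$.

Each $F_j^{p^2}$ is symmetric, because permutations of the blocks are realized by conjugation. It is also a polynomial in the differences $v_i-v_0$, because $\mu$ is trivial on the scalar matrices in $T^p$. The Frobenius map is injective, so each $F_j$ satisfies the hypotheses of Lemma \ref{lem:symmetric}. Restriction to $\langle\tilde\tau_p\rangle$ sends $v_i$ to $iv_1$, and therefore sends $F_j$ to $F_j(0,1,\dots,p-1)\,v_1^{p-1}=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In view of Proposition \ref{prop:vanishing}, the following completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:nonzero}
The class $\chi\alpha$ is nonzero in $H^{2d+3}(BPU(p^2);\Ff_p)$.
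\end{prop}
\begin{proof}
Suppose not. Then $\chi\alpha=p\lambda$ for an integral class $\lambda$. Since $H^*(B\Gamma(p^2);\Zz/p^2)$ is a free $\Zz/p^2$-module, Proposition \ref{prop:Gamma} gives
\begin{equation}\label{eq:lambda}
\lambda|_{\Gamma(p^2)}=k(\xi b-\eta a)h^p\quad\text{in }H^*(B\Gamma(p^2);\Ff_p),\qquad k\neq0.
\end{equation}
From now on coefficients are in $\Ff_p$. Consider the group
\[
K=E\times\Zz=K_1\times K_2,\qquad K_1=\langle\sigma^p\rangle,\quad K_2=\langle\tau^p\rangle\times\Zz,
\]
and let $\phi:K\to\Gamma(p^2)\subset PU(p^2)$ be the homomorphism which is the inclusion on $E$ and sends $1\in\Zz$ to $\sigma$. We compute in two ways the K\"unneth component $\kappa$ of $\phi^*\lambda$ in $H^{2d}(BK_1;\Ff_p)\otimes H^3(BK_2;\Ff_p)$.

Let $\iota$ be the standard generator of $H^1(B\Zz;\Ff_p)$. The classes $a$ and $b$ vanish mod $p$ on $E$, so $\phi^*a=\iota$ and $\phi^*b=0$. Since $H^2(B\Zz)=0$, the classes $\xi$ and $\eta$ pull back to the polynomial generators of the cohomology of $\langle\sigma^p\rangle$ and $\langle\tau^p\rangle$. Thus $\phi^*\lambda=-kh^p\eta\iota$ by \eqref{eq:lambda}. By \eqref{eq:h} we have $h^p\equiv\xi^d$ mod $\eta$, and so
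\[
\kappa=-k\,\xi^d\otimes\eta\iota\neq0.
\]

Next, choose a unitary identification of $\Cc^{p^2}$ with $\Cc^p\otimes\Cc^p$ under which $L_{i\xi+j\eta}$ is spanned by $\epsilon_j\otimes\epsilon_i$. By the definition of these lines and \eqref{eq:lines},
\[
\tilde\sigma^p=1\otimes\tilde\tau_p,\qquad\tilde\tau^p=\tilde\tau_p\otimes1,\qquad\tilde\sigma=\Delta\cdot(\tilde\sigma_p\otimes1)
\]
for some diagonal unitary matrix $\Delta$. Join $\Delta_0=\Delta$ to $\Delta_1=1$ by a path $\Delta_s$ of diagonal unitary matrices. In $PU(p^2)$, both $\Delta_s$ and $\tilde\sigma_p\otimes1$ commute with $E$. Sending $1\in\Zz$ to $\Delta_s(\tilde\sigma_p\otimes1)$, and keeping the inclusion of $E$, therefore defines a path of homomorphisms $\phi_s:K\to PU(p^2)$ with $\phi_0=\phi$. Such a path defines a principal $PU(p^2)$-bundle over $BK\times[0,1]$, so $\phi^*\lambda=\phi_1^*\lambda$.

But $\phi_1$ is the composite of $\mu$ with the product of the homomorphisms
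\[
K_2\to\Gamma(p),\quad\tau^p\mapsto\tau_p,\ \ 1\mapsto\sigma_p,\qquad\text{and}\qquad K_1\to T^p,\quad\sigma^p\mapsto\tilde\tau_p.
\]
Hence $\kappa=0$ by Proposition \ref{prop:mu}, a contradiction.
\end{proof}

\section{The groups $PU(n)$ with $p^2\mid n$}\label{sec:general}

This section is not needed for Theorem \ref{thm:main}. It uses the following theorem of Lannes \cite{Lannes}; see also \cite{HLS}. The functor $T=T_{\Zz/p}$ on unstable modules over the Steenrod algebra is exact, and for compact Lie groups $G$ there is a natural isomorphism
\begin{equation}\label{eq:Lannes}
TH^*(BG;\Ff_p)\cong\prod_{[g]}H^*(BC_G(g);\Ff_p),
\end{equation}
where $[g]$ runs through the conjugacy classes of elements with $g^p=1$. Using it to pass from a group to its centralizers is a standard device; compare \cite[Section 2]{Kuhn}.

\begin{proof}[Proof of Corollary \ref{cor:general}]
By Theorem \ref{thm:main} we may assume that $n>p^2$. Let $g\in G=PU(n)$ be the image of $\diag(\omega I_{p^2},I_{n-p^2})$. As $p$ is odd, multiplication by a scalar other than $1$ does not preserve the set of eigenvalues $\{1,\omega\}$. Hence
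\[
C_G(g)=\bigl(U(p^2)\times U(n-p^2)\bigr)/S^1.
\]
The projection $r:C_G(g)\to PU(p^2)$ has a section, which repeats a matrix $n/p^2$ times along the diagonal. So $r^*(\chi\alpha)$ is nonzero mod $p$. By Proposition \ref{prop:vanishing}, it vanishes on every elementary abelian $p$-subgroup of $C_G(g)$.

Consider the element of \eqref{eq:Lannes} with component $r^*(\chi\alpha)$ at $[g]$ and zero elsewhere. By naturality, the components of $T\Phi$ are the restriction maps from $C_G(x)$ to $E$, for $E\in\EE_p(G)$ and $x\in E$. Our element is therefore a nonzero member of $\ker T\Phi$. Since $T$ is exact, $\ker\Phi\neq0$.
\end{proof}

\end{document}
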